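\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\dHS}{\textsc{$d$-Hitting Set}}
\newcommand{\collapse}{\mathsf{coNP}\subseteq\mathsf{NP}/\mathrm{poly}}

\title{Better Lossy Kernelization Protocols for Hitting Set,\\ and Their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

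\begin{document}
\maketitle

\begin{abstract}
Fomin, Le, Lokshtanov, Saurabh, Thomass\'e and Zehavi [ESA 2023] proved that a constant number of oracle calls of size $\OO(k^{1+\eps})$ suffice to approximate \dHS{} within $d-\delta$, where $\delta=\frac1{10}4^{-d/\eps}$. We raise $\delta$ to $(\frac12-o(1))\,d\,\eps\ln\frac1\eps$, where $o(1)\to0$ as $\eps\to0$, uniformly in $d$. Thus the saving is a fixed fraction of $d$, and it is polynomial rather than exponentially small in $\eps$.

We then show that this is the right form of dependence. Unless $\collapse$, every protocol of volume $\OO(k^{1+\eps})$, $\eps\le\frac1{10}$, has $\delta\le 2d\sqrt{\eps\ln(1/\eps)}+9$, even with randomization and any number of rounds. When the output is compared with the optimum of a queried subfamily, as it is in our protocol, our saving is optimal for large $d$, including the constant $\frac12$. Finally, we treat larger calls. For all $1<c\le d$, the best ratio with calls of size $\OO(k^c)$ is $\Theta(d/c)$. For every fixed ratio $\alpha$, the best exponent is $d/\lfloor\alpha\rfloor\pm\OO_\alpha(1)$.
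\end{abstract}

\section{Introduction}

An instance of \dHS{} is a universe $U$ with a family $\F$ of nonempty subsets of $U$, each having at most $d$ elements. We seek a smallest set of elements that meets every member of $\F$. The case $d=2$ is {\sc Vertex Cover}, and larger $d$ captures vertex deletion problems with finitely many obstructions. Throughout, $d$ is a constant, $\opt$ is the size of a smallest hitting set, and the parameter $k$ is the optimum of the standard LP relaxation. Since $k\le\opt\le dk$, one may equally read $k$ as $\opt$.

Approximation and exact preprocessing both have known limits here. Polynomial time gives ratio $d$. No smaller constant is possible under the Unique Games Conjecture~\cite{KR}, and for $d\ge4$ this is now an NP-hardness result~\cite{KM}. The sunflower lemma gives a kernel with $\OO(k^d)$ sets~\cite{FG}. Dell and van Melkebeek~\cite{DvM} showed that the exponent $d$ cannot be lowered unless $\collapse$, even if the algorithm may consult an oracle adaptively. The number of \emph{elements} has recently been made near-linear~\cite{SX}, but the lower bound on total size still applies.

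Lossy kernelization~\cite{LPRS} combines the two approaches. Fomin et al.~\cite{FLLSTZ} introduced its adaptive version, the \emph{lossy kernelization protocol}: a polynomial-time algorithm that builds an approximate solution from the answers of an oracle on small instances. A protocol is \emph{pure} if it makes a constant number of calls, and its \emph{volume} bounds the total size of the calls. The model has since been used for other problems~\cite{SW}. The main theorem of~\cite{FLLSTZ} breaks both limits at once. It gives a pure protocol with call size $\OO(k^{1+\eps})$ and ratio $d-\frac1{10}4^{-d/\eps}$. We know of no later improvement. Its authors present it as a proof of concept, and ask whether a ratio arbitrarily close to $1$ is possible with $\OO(k)$ bits. This leads to the question we study.

\begin{center}
\fbox{\parbox{0.9\linewidth}{How far below $d$ can the ratio of a protocol with near-linear calls be? How does the best ratio change as the calls grow?}}
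\end{center}

Our answers are as follows.

\begin{itemize}
\item {\bf Main Contribution: A Polynomial Saving with Near-Linear Calls.}
For all $d\ge2$ and $0<\eps\le1$, we give a pure randomized protocol with call size $\OO(k^{1+\eps})$ and ratio at most $d(1-\eps/75)$. As $\eps\to0$ we obtain, uniformly in $d$, the ratio
\[
d\Big(1-\big(\tfrac12-o(1)\big)\eps\ln\tfrac1\eps\Big)
\]
(Theorem~\ref{thm:main}). For {\sc Vertex Cover} with call size $\OO(k^{1.5})$ we obtain ratio $1.38$. The previous ratio, attained with only two rounds, was $1.721$~\cite{FLLSTZ}.

\item {\bf A Polynomial Saving Is the Most One Can Get.}
Unless $\collapse$, every protocol of volume $\OO(k^{1+\eps})$, $\eps\le\frac1{10}$, has ratio at least
\[
d\Big(1-2\sqrt{\eps\ln\tfrac1\eps}\Big)-9
\]
(Corollary~\ref{cor:near}). The protocol may be randomized, use any number of rounds, and query arbitrary instances. In particular, the question of~\cite{FLLSTZ} on $\OO(k)$ bits has a negative answer for every $d\ge11$.

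\item {\bf The Whole Range of Call Sizes.}
For every integer $L\ge1$, ratio $L$ is attained with $L$ calls of size $\OO(k^{1+(d-1)/L}\log k)$. Unless $\collapse$, every ratio $\alpha<L+1$ needs volume $k^{d/L-\OO_\alpha(1)}$. Up to an additive constant in the exponent, this extends the theorem of~\cite{DvM} to all ratios. The same bounds show that the best ratio for call size $\OO(k^c)$ is $\Theta(d/c)$ (Corollary~\ref{cor:range}).

\item {\bf The Exact Saving for Subfamilies.}
Our protocol shows that every instance has a subfamily of $\OO(k^{1+\eps})$ sets whose optimum is within the above ratio of $\opt$. Unconditionally, this ratio cannot be lowered below $(d-5)(1-\frac12\eps\ln\frac1\eps-\eps)$ (Theorem~\ref{thm:sub}).
\end{itemize}

Two gaps remain. For unrestricted protocols and large $d$, we place the relative saving only between the orders $\eps\ln\frac1\eps$ and $\sqrt{\eps\ln(1/\eps)}$. Also, our lower bounds for protocols say nothing when $d\le10$.

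\medskip\noindent{\bf Reading Guide.}
Section~\ref{sec:model} defines the model. Section~\ref{sec:overview} explains the ideas and their origins, and Section~\ref{sec:prelim} collects tools. Section~\ref{sec:protocol} contains the protocols. Section~\ref{sec:isolate} builds the gadget used in the lower bounds of Section~\ref{sec:lower}. Section~\ref{sec:conclusion} lists open problems.

\section{Lossy Kernelization Protocols}\label{sec:model}

The \emph{size} of an instance $(U,\F)$ is $|U|+|\F|$. We use the model of~\cite{FLLSTZ}, specialized to our problem and parameter.

\begin{definition}
An \emph{$\alpha$-approximate kernelization protocol} with \emph{call size} $f(k)$ and $g(k)$ \emph{rounds} is a randomized polynomial-time algorithm that makes at most $g(k)$ oracle calls, each on an instance of \dHS{} of size at most $f(k)$, and outputs a hitting set of its input. For every $\beta\ge1$, if all answers are $\beta$-approximate solutions, then with probability at least $9/10$ the output has size at most $\alpha\beta\cdot\opt$. The \emph{volume} is $f(k)g(k)$. The protocol is \emph{pure} if $g$ is constant.
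\end{definition}

Constants hidden in call sizes may depend on $d$, $\eps$ and the ratio.

\section{Overview of Our Proof Ideas}\label{sec:overview}

\subsection{Collecting Answers and Voting}

We repeatedly send the oracle a random subfamily. Whenever an answer misses a set, we multiply the sampling probability of that set by about $k^{(d-1)/L}$. This is Clarkson's reweighting~\cite{Clarkson}, used with vertex covers by Assadi~\cite{Assadi}, and it refines the adaptive sampling of~\cite{FLLSTZ}. It yields any desired constant number of answers such that each set is missed by fewer than $L$ of them. The union of $L$ answers is already an $L$-approximation. That much is essentially the sampling loop of~\cite{FLLSTZ} with a different output.

For near-linear calls, $L$ is much larger than $d$, so we vote instead. Among any $d(j-1)+L$ answers, more than $d(j-1)$ hit a given set. Hence the elements that occur in at least $j$ of these answers form a hitting set. If the voters are drawn at random from a much larger pool, the number of votes for each element is nearly binomial. Its fluctuations keep many elements below the threshold, and this is the source of the saving. The threshold rule corresponds to Frankl's multiply intersecting families~\cite{Frankl}.

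\subsection{Composing Many Gap Instances}

For the lower bounds, we pack many gap instances, each with about $N$ variables, into one instance with about $N$ elements. The gap instances are indexed by the words of a code $\C$. They all have the same constraint hypergraph, in the spirit of universal factor graphs~\cite{FJ}. An intended solution selects a codeword and a satisfying assignment of its instance.

Most elements of a set in our instance come from a biased long code, analyzed as by Dinur, Guruswami, Khot and Regev~\cite{DGKR}. They cover all intended solutions except those that show one of $L$ patterns on a few sampled coordinates. Many codewords share such a pattern. The remaining elements must cover all but a constant number of them, and must avoid any given cheap solution.

\subsection{Isolating Codewords}

This last task is the technical core. We first decode each relevant pattern to a full string $x$ from a short fingerprint, an idea familiar from containers~\cite{KW} and direct product tests~\cite{IKW}. We then express $\|x-y\|^2$ through a few random statistics of $y$ and the values of $y$ on the sampled coordinates. Each statistic, taken alone, is independent of $x$ and rarely large. Squared distances play a related role in the Ruzsa--Szemer\'edi graphs of~\cite{AMS}. To hide $x$, we use a truncated form of the known fact that three symmetric random variables can have a constant nonzero sum~\cite{RS}.

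\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Standard Facts}

Let $[n]=\{1,\dots,n\}$, and regard $\Z_Q=\{0,\dots,Q-1\}$ as a set of integers. For a string $y$ and a tuple $J$ of coordinates, $y_J$ is the corresponding tuple of symbols. A \emph{$p$-random} subset contains each point independently with probability $p$, and $\mu_p$ denotes its distribution. We write $\KL(y\|x)$ for the divergence between Bernoulli distributions with means $y$ and $x$.

\begin{proposition}[Sunflower reduction, see~\cite{FG}]\label{prop:sun}
Given $(U,\F)$ and $\kappa$, one can compute in polynomial time a family $\F_0\subseteq\F$ with $|\F_0|\le d\cdot d!(\kappa+1)^d$ such that every hitting set of $\F_0$ of size at most $\kappa$ hits $\F$.
\end{proposition}

\begin{proposition}[Bounded differences~\cite{McD}]\label{prop:conc}
Fix $\zeta,\theta>0$. If $Z\subseteq\Z_Q^\ell$ has density at least $\zeta$, then a uniform point is within Hamming distance $\theta\ell$ of $Z$ with probability $1-o(1)$ as $\ell\to\infty$, uniformly in $Z$.
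\end{proposition}

\subsection{Biased Families of Sets}

Both lemmas below are variants of arguments in~\cite{DGKR}. Their bounds do not depend on the finite ground set.

\begin{lemma}\label{lem:tile}
Let $D\ge2$ and $L\ge1$ be integers, let $\sigma>0$, and put
\begin{equation}\label{eq:pmu}
p=\frac{\sigma}{D(1-e^{-\sigma})},\qquad \mu=e^{-\sigma(L+1)/D}.
\end{equation}
If $p<1$ and $\mu_p(\B)>\mu$, then some $D$ members of $\B$, not necessarily distinct, cover all but at most $L$ points.
\end{lemma}

\begin{proof}
Otherwise, the complements of the members form a $D$-wise $(L+1)$-intersecting family $\mathcal G$ with $\mu_{1-p}(\mathcal G)>\mu$. We apply Frankl's shifting (\cite{Frankl}; see \cite[Section~2]{DGKR}). It preserves the measure, and afterwards every $G\in\mathcal G$ satisfies $|G\cap[L+1+Di]|\ge L+1+(D-1)i$ for some $i\ge0$. So the walk that moves by $+1$ at points of $G$ and by $-(D-1)$ at other points reaches $L+1$.

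Let $\chi=1-\sigma/D\in(0,1)$. Then $1-p+p\chi^D\le1-p(1-e^{-\sigma})=\chi$. Hence, for the walk $(W_t)$ of a $(1-p)$-random set, $\chi^{-W_t}$ is a nonnegative supermartingale. This walk reaches $L+1$ with probability at most $\chi^{L+1}\le\mu$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:list}
If $\mu_\rho(\B)\ge\frac12$, then there is a set $\Lambda$ of at most $L\rho^{-L}$ points such that every set of at most $L$ points outside $\Lambda$ is contained in a member of $\B$.
\end{lemma}

\begin{proof}
Among the sets of size at most $L$ that lie in no member of $\B$, take a maximal disjoint collection. Let $\Lambda$ be its union. If the collection has $w$ sets, then $\frac12\le(1-\rho^L)^w$, so $w\le\rho^{-L}$.
\end{proof}

\subsection{Gap Instances on a Common Hypergraph}

A \emph{constraint system} consists of variables $V$, an alphabet $\Sigma$, a probability distribution on a set $E$ of triples of distinct variables, and a set $A_{\mathbf v}\subseteq\Sigma^3$ for each $\mathbf v\in E$. Its size is $|V|+|E|$. The \emph{value} of an assignment is the probability that it maps a random triple $\mathbf v$ into $A_{\mathbf v}$. We use the three-query PCP of proximity of Gur, Minzer, Weissenberg and Zheng.

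\begin{proposition}[\cite{GMWZ}]\label{prop:pcpp}
For every $\delta'>0$ there is $\eta>0$ such that, for every alphabet $\Sigma_0$, there is $C$ with the following property. For every circuit $\varphi:\Sigma_0^n\to\{0,1\}$ of size $M$, there is a constraint system of size at most $M\log^CM$, over an alphabet $\Sigma\supseteq\Sigma_0$ of size $\OO_{\delta',|\Sigma_0|}(1)$, whose variables include the $n$ inputs, and such that:
\begin{itemize}
\item every accepted input extends to an assignment of value $1$;
\item if an input has relative distance more than $1-\eta$ from all accepted inputs, then all its extensions have value at most $\delta'$.
\end{itemize}
\end{proposition}

\begin{corollary}\label{cor:csp}
Fix $\delta'>0$. There is an alphabet $\Sigma$ such that every tuple $\Phi$ of $N$ Boolean formulas of length $s$ can be mapped, in polynomial time with polynomial advice, to a constraint system over $\Sigma$ of size $N(s\log N)^{\OO(1)}$. The variables, the triples and their distribution depend only on $N$ and $s$. If some formula of $\Phi$ is satisfiable, then some assignment has value $1$. Otherwise, all assignments have value at most $\delta'$.
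\end{corollary}

\begin{proof}
Take a code $\mathrm{Enc}:\{0,1\}^{Ns}\to\Sigma_1^n$ with $n\ge3Ns$, constant alphabet, relative distance more than $1-\eta$, and encoding circuits of quasi-linear size. A concatenated Reed--Solomon code will do. Let $\Sigma_0=\Sigma_1\times\{0,1\}$. Let $\varphi$ accept $(X,Y)\in\Sigma_0^n$ if $Y$ begins with a tuple $\Phi'$, an index, and an assignment satisfying the indexed formula of $\Phi'$, and if $X=\mathrm{Enc}(\Phi')$. The advice is the system that Proposition~\ref{prop:pcpp} gives for $\varphi$.

Given $\Phi$, add to each constraint the requirement that every input variable $t$ it reads has a symbol of $\Sigma_0$ with first component $\mathrm{Enc}(\Phi)_t$. Completeness is immediate. Now suppose that no formula is satisfiable, and take any assignment. Correct the input variables that violate the requirement. No satisfied constraint is lost, and the input now has distance more than $1-\eta$ from all accepted inputs. So the value is at most $\delta'$.
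\end{proof}

\section{A Pure $d(1-\Omega(\eps\log\frac1\eps))$-Approximate Protocol of Call Size $\OO(k^{1+\eps})$}\label{sec:protocol}

\subsection{The Protocol}

For integers $L,j\ge1$, define
\[
q=d(j-1)+L,\qquad g(x)=\Pr[\Bin(q,x)\ge j],\qquad R(d,L,j)=\sup_{0<x\le1}\frac{g(x)}x .
\]

\begin{theorem}\label{thm:vote}
For every $\alpha>R(d,L,j)$, \dHS{} has a pure $\alpha$-approximate kernelization protocol with call size $\OO(k^{1+(d-1)/L}\log k)$. It also has an $L$-approximate protocol with $L$ rounds and the same call size.
\end{theorem}

\begin{proof}
Fix an integer $s>q^2$ with $R(d,L,j)/(1-q^2/s)\le\alpha$. The protocol works as follows.
\begin{enumerate}
\item Let $X$ be the union of a maximal collection of disjoint sets of $\F$, and let $\kappa=|X|$. Then $X$ is a hitting set and $k\le\kappa\le dk$. If $sLe^{-\kappa}>\frac1{20}$, solve the instance by brute force.
\item Compute $\F_0$ by Proposition~\ref{prop:sun}. Let $\mathcal S$ be the collection of subsets of $\bigcup\F_0$ of size at most $\kappa$. Put
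\[
M=\kappa+\lceil\ln|\mathcal S|\rceil,\qquad \lambda=\lceil\kappa^{(d-1)/L}\rceil,\qquad p_\ell=\lambda^{\ell+1-L},\qquad H=p_0|\F_0|+sLM\lambda .
\]
\item For $i=1,\dots,s$:
\begin{enumerate}
\item The \emph{level} of $F\in\F_0$ is the number of indices $i'<i$ with $S_{i'}\cap F=\emptyset$. Form $\F_i$ by including each set of level $\ell$ independently with probability $p_\ell$.
\item If $|\F_i|>20sH$, output $X$ and stop.
\item Call the oracle on $(\bigcup\F_i,\F_i)$. Let $S_i$ be its answer if that has size at most $\kappa$, and let $S_i=X$ otherwise.
\end{enumerate}
\item For each $Y\subseteq[s]$ of size $q$, let $S_Y$ consist of the elements that lie in $S_i$ for at least $j$ indices $i\in Y$. Output a smallest set among $X$ and the sets $S_Y$.
\end{enumerate}
The running time is polynomial. Since $M=\OO(\kappa\log\kappa)$ and $p_0|\F_0|=\OO(\kappa\lambda)$, the call size is as stated.

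\smallskip\noindent\emph{Feasibility.}
Sets of level $L-1$ are always sampled, so no set reaches level $L$. Thus each $F\in\F_0$ meets $S_i$ for at least $d(j-1)+1$ indices $i\in Y$. One of its at most $d$ elements therefore lies in $S_Y$. If $S_Y$ is output, then $|S_Y|\le\kappa$, so it hits $\F$.

\smallskip\noindent\emph{Probability of stopping early.}
Call round $i$ \emph{bad} if, for some $\ell$, the set $S_i$ misses more than $M/p_\ell$ sets of level $\ell$. A fixed member of $\mathcal S$ that misses this many hits $\F_i$ with probability at most $e^{-M}$. So each round is bad with probability at most $L|\mathcal S|e^{-M}\le Le^{-\kappa}$.

As long as no round has been bad, level $\ell+1$ holds at most $sM/p_\ell$ sets. Then $\mathbb E|\F_i|\le H$, and Step~3(b) stops with probability at most $1/(20s)$. In total, the protocol stops there with probability at most $sLe^{-\kappa}+\frac1{20}\le\frac1{10}$.

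\smallskip\noindent\emph{Ratio.}
Let $x_v$ be the fraction of indices $i\in[s]$ with $v\in S_i$. Draw $q$ independent uniform indices. The element $v$ receives at least $j$ votes with probability $g(x_v)$. The indices are distinct with probability at least $1-q^2/s$. Hence, for a uniform $Y$,
\begin{equation}\label{eq:vote}
\mathbb E|S_Y|\le\frac{\sum_v g(x_v)}{1-q^2/s}\le\alpha\sum_vx_v\le\alpha\max_i|S_i|\le\alpha\beta\max_i\opt(\F_i)\le\alpha\beta\cdot\opt .
\end{equation}

For the second statement, run the protocol with $j=1$ and $s=L$. The only set $S_Y$ is then $S_1\cup\dots\cup S_L$, which has size at most $L\beta\cdot\opt$.
\end{proof}

\begin{corollary}
{\sc Vertex Cover} has a pure $1.38$-approximate protocol with call size $\OO(k^{1.5})$.
\end{corollary}

\begin{proof}
First apply the Nemhauser--Trotter reduction~\cite{NT}, which preserves approximation ratios. The graph then has at most $2\kappa$ vertices, so $M=\OO(\kappa)$. For $d=L=j=2$ we have $g(x)/x=6x-8x^2+3x^3$. Its maximum on $[0,1]$ is attained at $x=(8-\sqrt{10})/9$ and is less than $1.38$.
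\end{proof}

\subsection{Choosing the Threshold}

\begin{theorem}\label{thm:main}
For all $d\ge2$ and $0<\eps\le1$, \dHS{} has a pure $d(1-\eps/75)$-approximate kernelization protocol with call size $\OO(k^{1+\eps})$. Moreover, for every $\theta\in(0,\frac12)$ there is $\eps_0>0$, independent of $d$, such that for $\eps\le\eps_0$ the ratio can be taken to be
\[
d\Big(1-\big(\tfrac12-\theta\big)\eps\ln\tfrac1\eps\Big).
\]
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:vote} with $L=\lfloor(d-1)/\eps\rfloor+1$. Then $(d-1)/L<\eps$, which gives the call size, and $d\le L\le d/\eps$. Write
\[
j=t+1,\qquad u=\frac L{dt},\qquad y=\frac tq=\frac1{d(1+u)} .
\]
The derivative $g'(x)$ is proportional to $x^t(1-x)^{q-1-t}$. So $g$ is convex on $[0,y]$, and $g(x)/x$ is nondecreasing there. For any $x_1\in(y,1)$, considering $x\ge x_1$ and $y\le x\le x_1$ separately gives
\begin{equation}\label{eq:R}
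R(d,L,j)\le\max\Big\{\frac1{x_1},\ d(1+u)(1-P)\Big\},\qquad\text{where } P=\Pr[\Bin(q,x_1)\le t].
\end{equation}
We bound $P$ by comparison with $\Bin(q,y)$. The latter has integer mean $t$, and hence median $t$.

\smallskip\noindent\emph{All $\eps\le1$.}
Take $t=\lceil72L^2/d^2\rceil$ and $x_1=(1+u)/d$. Then $\eps/73\le u\le1/72$ and $tu^2\le1/72$. Also $x_1-y\le2u/d$ and $x_1(1-x_1)\ge(1-u^2)/(2d)$. Therefore
\[
q\,\KL(y\|x_1)\le\frac{q(x_1-y)^2}{x_1(1-x_1)}\le\frac{8tu^2}{1-u}\le\frac18 .
\]
By Pinsker's inequality, the two binomial distributions are within statistical distance $\frac14$, so $P\ge\frac14$. Now \eqref{eq:R} yields $R\le d/(1+u)\le d(1-\eps/74)$.

\smallskip\noindent\emph{Small $\eps$.}
Let $w=\frac12\eps\ln\frac1\eps$, and take $t=\lceil L/(dw)\rceil$ and $x_1=(1+(1-\theta)w)/d$. Then $u\le w$. As $\eps\to0$ we have, uniformly in $d$,
\[
u\sim w,\qquad q\sim\frac{d-1}{\eps w},\qquad x_1-y\sim\frac{(2-\theta)w}d,\qquad y(1-y)\sim\frac{d-1}{d^2}.
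\]
It follows that
\[
q\,\KL(y\|x_1)=q\int_y^{x_1}\frac{x-y}{x(1-x)}\,dx\sim\frac{q(x_1-y)^2}{2y(1-y)}\sim\Big(1-\frac\theta2\Big)^2\ln\frac1\eps .
\]
By Chebyshev's inequality, $\Bin(q,y)$ lies in $[t-2\sqrt t,t]$ with probability at least $\frac14$. At a point $z$ of this interval, the likelihood ratio of $\Bin(q,x_1)$ to $\Bin(q,y)$ is
\[
\exp\Big(-q\,\KL(y\|x_1)-(t-z)\ln\frac{x_1(1-y)}{y(1-x_1)}\Big).
\]
The second term in the exponent is $\OO(w\sqrt t)=\OO(\sqrt{\ln(1/\eps)})$. Hence $P\ge\eps^{(1-\theta/2)^2+o(1)}\ge2w$ for small $\eps$. By \eqref{eq:R}, $R\le d(1-(1-\theta-o(1))w)$. For small $\eps$, this is less than the claimed ratio $d(1-(1-2\theta)w)$.
\end{proof}

\section{Isolating Codewords with Few Sparse Sets}\label{sec:isolate}

This section proves the following lemma. It matters that $\rho$ can be chosen much smaller than $\delta$.

\begin{lemma}\label{lem:isolate}
Let $L,a\ge1$ be integers and let $\gamma,\delta,\rho,\zeta\in(0,1)$. There are integers $Q,b,K$ such that the following holds for every sufficiently large multiple $m$ of $a$, with $N=Q^{Lm/a}$. There are a code $\C\subseteq\Z_Q^m$ and three kinds of objects, called \emph{masks}, \emph{shares} and \emph{checkers}. Each object has a positive measure and \emph{covers} some codewords. They have these properties.
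\begin{enumerate}
\item $|\C|\ge N^{(1-\gamma)a/L}$. Each kind has at most $N$ objects and total measure at most $1$. The masks have total measure exactly $1$.
\item For every codeword, the objects of any one kind that cover it have measure at most $\rho$.
\item Declare \emph{forbidden} a set of shares and a set of checkers, each of measure at most $\delta/100$. Then, for all but a $\delta$ fraction of the tuples $J\in[m]^b$, there is a set $\Y(J)$ of at most $K$ codewords with the following property.

Let $\pi_1,\dots,\pi_L\in\Z_Q^b$ be any patterns, and let $Z_0,\dots,Z_a$ be any sets of masks, each of measure at least $\zeta$. Then one can choose one mask from each $Z_i$, three unforbidden shares and one unforbidden checker that together cover every $y\in\C\setminus\Y(J)$ with $y_J\in\{\pi_1,\dots,\pi_L\}$.
\end{enumerate}
\end{lemma}

\subsection{The Construction}

Fix $Q\ge\max\{2^{2/\gamma},2^{12a}\}$, and put
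\[
\lambda=\frac\gamma{400Q},\qquad \theta=\frac\gamma{80L(L+1)Q^2},\qquad K_0=L\rho^{-L}.
\]
Then choose integers $h$, $r$ and $G$ in this order, each sufficiently large in terms of all earlier constants. Let $b=4r(L+1)G$. Terms $o(1)$ refer to $m\to\infty$.

\smallskip\noindent{\bf The code.}
A Hamming ball of radius $\gamma m/2$ has at most $2^mQ^{\gamma m/2}\le Q^{\gamma m}$ points. So a greedy choice gives a code $\C$ with distance more than $\gamma m/2$ and $|\C|\ge Q^{(1-\gamma)m}=N^{(1-\gamma)a/L}$.

\smallskip\noindent{\bf Checkers.}
A checker is a pair $(A,B)$ with $A\in[m]^h$ and $B\subseteq\Z_Q^h$. For the measure, $A$ is uniform and $B$ is $\rho$-random. The checker covers $y$ if $y_A\in B$, which has probability $\rho$. There are $\OO(m^h)\le N$ checkers.

\smallskip\noindent{\bf Masks.}
Let $m'=m/a$, and split every $y\in\Z_Q^m$ into segments $y^{(1)},\dots,y^{(a)}$ of length $m'$. The masks are the $N$ matrices $z\in\Z_Q^{L\times m'}$, with the uniform measure. Define
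\[
\dev(z,y)=\max_{l\in[L],\,i\in[a]}\Big|\sum_{j=1}^{m'}\Big(z_{l,j}-\frac{Q-1}2\Big)y^{(i)}_j\Big| .
\]
The mask covers $y$ if $\dev(z,y)>\lambda m'$. For any fixed string $y$, this has probability $o(1)$ by Chebyshev's inequality.

\smallskip\noindent{\bf Shares.}
Let $M=2^g$ be the power of two with $m/(2r)<M\le m/r$. Draw a triple of integers as follows. For $0\le i<g$, take
\[
(1-2^i,\ 1-2^i,\ 2^{i+1}-1)\quad\text{with probability }2^{-i-1}.
\]
With the remaining probability $1/M$, take the \emph{special} triple $(1-M,0,0)$. Then order the three entries uniformly at random. The sum of the entries is $1-M$ for the special triple, and $1$ otherwise.

All three entries have the same distribution $\nu$. Directly from the definition,
\[
\nu(2^i-1)=\nu(1-2^i)=2^{-i}/3\qquad(1\le i\le g),
\]
and the remaining mass is at $0$. Thus $\nu$ is symmetric, its variance is at most $2M$, and
\[
\sum_n\sqrt{\nu(n)}\le1+\frac2{\sqrt3}\sum_{i\ge1}2^{-i/2}<4 .
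\]

Consider a random matrix $u$ with rows $0,\dots,L$, with $m$ columns, and with independent entries drawn from $\nu$. Let $\ell=(L+1)m$. The shares are the matrices of probability at least $2^{-6\ell}$, and the measure of a share is its probability. There are at most $2^{12Lm}\le N$ shares. The other matrices have total probability at most $2^{-3\ell}\sum_u\sqrt{\Pr[u]}\le2^{-\ell}$. Define
\[
\dev(u,y)=\max_{0\le l\le L,\ n\in\{1,2\}}\Big|\sum_{j=1}^mu_{l,j}\,y_j^n\Big| .
\]
The share covers $y$ if $\dev(u,y)>\lambda m$. For a fixed string $y$, each of these sums has mean $0$ and variance at most $2m^2Q^4/r$. Hence
\begin{equation}\label{eq:share}
\Pr[\dev(u,y)>\lambda m]\le\frac{4(L+1)Q^4}{\lambda^2r},
\end{equation}
which is at most $\rho$ for large $r$.

This proves the first two properties. For the third, fix the forbidden objects.

\subsection{Decoding Patterns}

Call $A\in[m]^h$ \emph{usable} if the sets $B$ with $(A,B)$ unforbidden have $\mu_\rho$-measure at least $\frac12$. At most a $\delta/50$ fraction of the tuples $A$ are unusable. For usable $A$, Lemma~\ref{lem:list} gives a list $\Lambda(A)\subseteq\Z_Q^h$ of size at most $K_0$. For unusable $A$, put $\Lambda(A)=\emptyset$.

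Let $P$ be uniform in $[b]^h$. If $J$ is uniform and the entries of $P$ are distinct, then $J_P$ is uniform in $[m]^h$. The entries fail to be distinct with probability at most $h^2/b\le\delta/100$. By Markov's inequality, all but a $\delta/2$ fraction of the tuples $J$ satisfy
\begin{equation}\label{eq:usable}
\Pr_P[J_P\text{ is usable}]\ge\tfrac12 .
\end{equation}

Given $J$, call a pattern $\pi\in\Z_Q^b$ \emph{persistent} if $\Pr_P[\pi_P\in\Lambda(J_P)]\ge1/(2L)$.

\begin{claim}\label{cl:checker}
Suppose that $J$ satisfies \eqref{eq:usable}. For any set of at most $L$ non-persistent patterns, one unforbidden checker covers all codewords $y$ such that $y_J$ is one of these patterns.
\end{claim}

\begin{proof}
By a union bound, there is $P$ such that $J_P$ is usable and $\pi_P\notin\Lambda(J_P)$ for each of the patterns $\pi$. By Lemma~\ref{lem:list}, some unforbidden checker $(J_P,B)$ has all these $\pi_P$ in $B$.
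\end{proof}

We now decode the persistent patterns. A \emph{hint} is a triple $(i,P',c)$ with $i\in[h]$, $P'\in[b]^{h-1}$ and $c\in\Z_Q^{h-1}$. Given $J$, a hint defines a partial map $\phi:[m]\to\Z_Q$ as follows. For $j\in[m]$, let $A$ be $J_{P'}$ with $j$ inserted at place $i$. If exactly one symbol, inserted in $c$ at place $i$, gives a member of $\Lambda(A)$, then $\phi(j)$ is that symbol. Otherwise $\phi(j)$ is undefined.

A \emph{fingerprint} is a sequence of at most $32L/\theta$ hints. Its \emph{decoding} is the string $x\in\Z_Q^m$ in which $x_j$ is given by the first hint defined at $j$, and is $0$ if there is none. Let $K$ be the number of fingerprints. Then $K$ is bounded by a polynomial in $G$. The decoding of a fixed fingerprint depends on $J$ only through at most $32Lh/\theta$ fixed positions.

\begin{claim}\label{cl:decode}
For every $J$ and every persistent $\pi$, some fingerprint has a decoding $x$ such that $x_J$ and $\pi$ differ in at most $\theta b$ positions.
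\end{claim}

\begin{proof}
We add hints one at a time. Let $X$ be the set of positions $t\in[b]$ such that no hint chosen so far is defined at $J_t$, and suppose that $|X|\ge\theta b/2$. For a hint with map $\phi$, define two fractions of $[b]$:
\begin{itemize}
\item $\mathrm{new}$ counts the positions $t\in X$ at which $\phi(J_t)$ is defined;
\item $\mathrm{wrong}$ counts the positions $t\in[b]$ at which $\phi(J_t)$ is defined and differs from $\pi_t$.
\end{itemize}

Draw $P\in[b]^h$ and $i\in[h]$ uniformly. Let $P'$ be $P$ without its $i$th entry, and consider the hint $(i,P',\pi_{P'})$. The position $P_i$ is uniform and independent of this hint. Let $\mathcal E$ be the event that some member of $\Lambda(J_P)$ differs from $\pi_P$ exactly at place $i$. For each $P$, this holds for at most $K_0$ values of $i$, so $\Pr[\mathcal E]\le K_0/h$. A wrong value at $P_i$ implies $\mathcal E$. Hence $\mathbb E[\mathrm{wrong}]\le K_0/h$.

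By Chebyshev's inequality, fewer than $\theta h/4$ entries of $P$ lie in $X$ with probability at most $8/(\theta h)\le1/(4L)$. Since $\pi$ is persistent,
\[
\Pr[P_i\in X\text{ and }\pi_P\in\Lambda(J_P)]\ge\frac\theta4\cdot\frac1{4L}.
\]
On this event, $\phi(J_{P_i})$ is defined unless $\mathcal E$ occurs. So $\mathbb E[\mathrm{new}]\ge\theta/(16L)-K_0/h$. For large $h$, some hint therefore satisfies
\[
\mathrm{new}\ge\frac\theta{32L}+\frac2\theta\,\mathrm{wrong}.
\]
Add this hint and repeat. The values of $\mathrm{new}$ sum to at most $1$. So the process ends after at most $32L/\theta$ steps, and the values of $\mathrm{wrong}$ sum to at most $\theta/2$. At the end, fewer than $\theta b/2$ positions are undefined.
\end{proof}

Let $\Y(J)$ consist of the codewords at Hamming distance less than $\gamma m/4$ from the decoding of some fingerprint. Each decoding contributes at most one codeword, so $|\Y(J)|\le K$.

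\subsection{Covering the Distant Codewords}

Split $J$ into $G$ \emph{groups}. Each group has rows $0,\dots,L$, and each row has $4r$ entries. Given a group and strings $x_1,\dots,x_L\in\Z_Q^m$, consider the following experiment.
\begin{enumerate}
\item Draw a uniform mask $z^0$. For $i\in[a]$, obtain $z^i$ by adding $x_l^{(i)}$ to row $l$ of $z^0$ modulo $Q$, for every $l\in[L]$. Let $c_l\in\{0,1\}^m$ record the carries. Thus, over the integers,
\begin{equation}\label{eq:carry}
x_l^{(i)}=z^i_l-z^0_l+Qc_l^{(i)} .
\end{equation}
Define sign vectors $f_0=(1,\dots,1)$ and $f_l=2c_l-f_0$ for $l\in[L]$.
\item For $l=0,\dots,L$, draw $n_l\sim\Bin(m,1/M)$ independently. Abort if some $n_l>4r$, or if some row of the group repeats an entry. Otherwise, let $T_l$ be the set of the first $n_l$ entries of row $l$.
\item For $0\le l\le L$ and $j\in[m]$, independently draw a triple $(\xi^1_{l,j},\xi^2_{l,j},\xi^3_{l,j})$, conditioned on being special exactly when $j\in T_l$. Define matrices $u^1,u^2,u^3$ by $u^t_{l,j}=f_{l,j}\,\xi^t_{l,j}$. Then
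\begin{equation}\label{eq:sum}
u^1_{l,j}+u^2_{l,j}+u^3_{l,j}=f_{l,j}\big(1-M\cdot\mathbf 1[j\in T_l]\big).
\end{equation}
\end{enumerate}
Call a string $y$ \emph{quiet} if $\dev(z^i,y)\le2\lambda m'$ for all $i$, and $\dev(u^t,y)\le\lambda m$ for all $t$. The experiment \emph{succeeds} if it does not abort, the matrices $u^t$ are unforbidden shares, and $x_1,\dots,x_L$ are quiet. The group is \emph{good} for $(x_1,\dots,x_L)$ if the success probability is at least $\frac12$.

\begin{claim}\label{cl:groups}
For all but a $\delta/2$ fraction of the tuples $J$, the following holds. For every $L$-tuple of fingerprints, more than $G/2$ groups are good for the tuple of their decodings.
\end{claim}

\begin{proof}
First fix $x_1,\dots,x_L$, and let the group be uniform. Each $n_l$ has mean less than $2r$, so the experiment aborts with probability at most $(L+1)/(2r)+o(1)$. If it does not abort, each $T_l$ is a uniform subset of size $n_l$. So, outside the abort event, we may couple the experiment with one in which all triples are independent, unconditioned, and independent of $z^0$.

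In the latter experiment, each $u^t$ has independent entries with distribution $\nu$, because $\nu$ is symmetric. Each $z^i$ is uniform. Hence some $u^t$ fails to be an unforbidden share with probability at most $3\delta/100+o(1)$. By \eqref{eq:share}, some $x_l$ fails to be quiet with probability $\OO(1/r)+o(1)$. For large $r$ and $m$, the total failure probability is at most $\frac1{20}$. Thus a uniform group is good with probability at least $\frac9{10}$.

Now fix $L$ fingerprints and let $J$ be uniform. Their decodings depend on at most $32L^2h/\theta$ groups. Conditioned on these, the other groups are good independently, each with probability at least $\frac9{10}$. So at most $G/2$ groups are good with probability $e^{-\Omega(G)}$. The number $K^L$ of tuples is polynomial in $G$, and a union bound applies for large $G$.
\end{proof}

\begin{claim}\label{cl:close}
Suppose that the experiment succeeds. Let $y$ be a quiet string that differs from $x_l$ on at most $8L(L+1)\theta r$ entries of the group, counted with multiplicity. Then $y$ is at Hamming distance less than $\gamma m/4$ from $x_l$.
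\end{claim}

\begin{proof}
Let $w$ be any quiet string. By \eqref{eq:carry}, we have $|\langle x_l,w\rangle-Q\langle c_l,w\rangle|\le4\lambda m$. Hence $\|x_l\|^2-\|x_l-w\|^2=2\langle x_l,w\rangle-\|w\|^2$ is within $8\lambda m$ of
\[
Q\sum_jf_{l,j}w_j+Q\sum_jw_j-\sum_jw_j^2 .
\]
By \eqref{eq:sum}, each of these three sums is within $3\lambda m$ of $M$ times its restriction to $T_l$, $T_0$ and $T_0$, respectively. Define
\[
F(w)=M\Big(Q\sum_{j\in T_l}f_{l,j}w_j+\sum_{j\in T_0}(Qw_j-w_j^2)\Big).
\]
Then $\|x_l\|^2-\|x_l-w\|^2$ is within $17Q\lambda m$ of $F(w)$.

Apply this to $w=x_l$ and to $w=y$. Each entry of the group on which they differ changes $F$ by at most $MQ^2$. Since $M\le m/r$,
\[
\|x_l-y\|^2\le34Q\lambda m+8L(L+1)\theta Q^2m<\gamma m/4 .
\]
For integer strings, the Hamming distance is at most the squared distance.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:isolate}]
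All but a $\delta$ fraction of the tuples $J$ satisfy both \eqref{eq:usable} and Claim~\ref{cl:groups}. Fix such a $J$, the patterns, and the sets $Z_i$. Claim~\ref{cl:checker} provides a checker that handles the non-persistent patterns. For persistent $\pi_l$, let $x_l$ be given by Claim~\ref{cl:decode}. For the other $l$, let $x_l$ be the decoding of the empty fingerprint.

The persistent patterns have at most $L\theta b$ disagreements with their strings in total. So at most $G/2$ groups contain more than $2L\theta b/G=8L(L+1)\theta r$ disagreements. Choose a good group that is not one of these, and run the experiment on it.

Each $z^i$ is uniform. By Proposition~\ref{prop:conc}, with probability $1-o(1)$ each $z^i$ is within Hamming distance $\lambda m'/Q^2$ of some $\tilde z^i\in Z_i$. Fix a successful outcome with this property, and choose the masks $\tilde z^i$ and the shares $u^1,u^2,u^3$.

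Let $y$ be a codeword that none of these covers, with $y_J=\pi_l$ persistent. Changing one entry of a mask changes $\dev$ by at most $Q^2$, so $y$ is quiet. By Claim~\ref{cl:close}, $y\in\Y(J)$.
\end{proof}

\section{Lower Bounds for All Call Sizes}\label{sec:lower}

With $p$ and $\mu$ as in \eqref{eq:pmu}, our constructions have gap arbitrarily close to
\[
\Gamma(D,L,\sigma)=\frac{1-\mu}p=D\cdot\frac{1-e^{-\sigma}}\sigma\cdot\big(1-e^{-\sigma(L+1)/D}\big).
\]

We build instances with $n_0$ elements of positive weights and constant total weight, and remove the weights in the usual way. Given $\tau>0$, the \emph{$\tau$-blow-up} replaces an element of weight $w$ by $\lceil wn_0/\tau\rceil$ copies. It replaces each set by all choices of one copy of each of its elements. The blow-up has $\OO(n_0)$ elements, and a set of weight $w$ has at most $(w+\tau)n_0/\tau$ copies in total. Conversely, given a hitting set of the blow-up, the elements all of whose copies it contains form a hitting set of the weighted instance. So the optimum of the blow-up is at least $n_0/\tau$ times the minimum weight.

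\subsection{Randomized Protocols for the OR of Many Formulas}

Our protocols may fail on inputs that have a small solution, so the lemma of~\cite{DvM} does not apply directly. We adapt Drucker's information-theoretic argument~\cite{Drucker} to interaction, by placing sampled transcripts in the advice.

\begin{lemma}\label{lem:or}
Let $s\le T(s)\le s^{\OO(1)}$. Consider a randomized polynomial-time algorithm with polynomial advice, and with oracle access to a fixed function whose values have polynomial length. Suppose that, for all large $s$, it decides with error at most $\frac1{10}$ whether one of $T$ formulas of length $s$ is satisfiable, and that its queries have total length $o(T)$. Then $\collapse$.
\end{lemma}

\begin{proof}
Let $\omega$ denote the coins, and let the transcript $\Pi$ consist of the queries, the answers and the verdict. The transcript takes $2^{o(T)}$ values.

A \emph{context} $\Theta$ consists of a position $i\in[T]$, an unsatisfiable formula $\psi_\Theta$, and a pair of unsatisfiable formulas for every other position. For a formula $\psi$, let $P_{\Theta,\psi}$ be the distribution of $(\omega,\Pi)$ when position $i$ holds $\psi$ and every other position holds an independent uniform member of its pair. Write $P_\Theta=P_{\Theta,\psi_\Theta}$, and let $\Delta(\Theta,\psi)$ be the statistical distance between $P_\Theta$ and $P_{\Theta,\psi}$. If $\psi$ is satisfiable, the verdict shows that $\Delta(\Theta,\psi)\ge0.8$.

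Take any distribution on unsatisfiable formulas. Draw $T$ pairs of independent samples, and select the input using $T$ uniform bits. Given the pairs and $\omega$, the mutual informations between $\Pi$ and the individual bits sum to $o(T)$. By Pinsker's inequality, for a uniform position $i$, the two settings of bit $i$ give distributions at expected distance $o(1)$. The second formula of pair $i$ is independent of all the other formulas. Hence some context has $\mathbb E_\psi\Delta(\Theta,\psi)\le0.1$. By the minimax theorem, there is one distribution on contexts such that $\mathbb E_\Theta\Delta(\Theta,\psi)\le0.1$ for every unsatisfiable $\psi$.

Draw $\Theta$ from this distribution and $(\omega,\Pi)$ from $P_\Theta$. Define the \emph{score} of $\psi$ as
\[
\min\Big\{1,\ \frac{P_{\Theta,\psi}(\Pi\mid\omega)}{P_\Theta(\Pi\mid\omega)}\Big\}.
\]
Its expectation is $1-\mathbb E_\Theta\Delta(\Theta,\psi)$. By Hoeffding's inequality and a union bound over all $\psi$, there are $\OO(s)$ samples on which every unsatisfiable formula has average score at least $0.8$, and every satisfiable formula has average score at most $0.3$. Add these samples and their denominators to the advice.

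Each numerator is the density of a set of strings in $\{0,1\}^{T-1}$ that can be recognized in polynomial time. Indeed, run the algorithm with coins $\omega$, feed it the answers recorded in $\Pi$, and check that it reproduces $\Pi$. The protocol of Goldwasser and Sipser~\cite{GS} certifies lower bounds on such densities up to a factor of $2$. We accept if the claimed numerators give average score at least $0.8$ and are all certified. Since $2\cdot0.3<0.8$, unsatisfiability is in $\mathsf{AM}/\mathrm{poly}=\mathsf{NP}/\mathrm{poly}$.
\end{proof}

\subsection{The Composition}

\begin{theorem}\label{thm:lower}
Let $D\ge2$ and $a,L\ge1$ be integers with $D+a+8\le d$, and let $\sigma>0$ be such that $p<1$. Suppose that \dHS{} has an $\alpha$-approximate kernelization protocol of volume $\OO(k^c)$, where $\alpha<\Gamma(D,L,\sigma)$ and $c<1+a/L$. Then $\collapse$.
\end{theorem}

\begin{proof}
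Choose $\tau,\gamma\in(0,1)$ with $\alpha(p+2\tau)<1-\mu-\tau$ and $c<1+(1-\gamma)a/L$. Put
\[
\delta=\tau/4,\qquad W=100/\delta,\qquad \rho=\tau/(4W),\qquad \zeta=\tfrac12,\qquad K_0=L\rho^{-L}.
\]
Take $Q,b,K$ from Lemma~\ref{lem:isolate}, and let $\delta'=\delta/(KK_0^3)$. For formulas of length $s$, let $m$ be the least multiple of $a$ above $C\log s$, where $C$ is a large constant chosen last.

The input consists of $T=|\C|N$ formulas. Assign $N$ of them to each $y\in\C$, and apply Corollary~\ref{cor:csp} to each of these tuples. We get constraint systems with common $V$, $E$, $\Sigma$ and distribution, and with constraints $A^y_{\mathbf v}$.

\smallskip\noindent\emph{Elements.}
The weighted instance has the following elements.
\begin{itemize}
\item \emph{Tiles} $(J,\mathbf v,B)$, where $J\in[m]^b$ is uniform, $\mathbf v$ is a random triple, and $B\subseteq\Z_Q^b\times\Sigma^3$ is $p$-random. The weight of a tile is its probability.
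\item \emph{Readers} $(v,B')$, where $v$ is a uniform entry of a random triple and $B'\subseteq\Sigma$ is $\rho$-random. The weight of a reader is $W$ times its probability.
\item The masks, shares and checkers, each with weight $W$ times its measure.
\end{itemize}

\noindent\emph{Sets.}
Take $D$ tiles with the same $J$ and the same $\mathbf v=(v_1,v_2,v_3)$, readers $(v_i,B_i')$ for $i=1,2,3$, $a+1$ masks, three shares and one checker. Repetitions are allowed. These at most $d$ elements form a set of the instance if, for every $y\in\C$ and every $\mathbf t\in A^y_{\mathbf v}$, one of the following holds:
\begin{itemize}
\item $(y_J,\mathbf t)$ lies in the set $B$ of one of the tiles;
\item $t_i\in B_i'$ for some $i$;
\item one of the masks, the shares or the checker covers $y$.
\end{itemize}

\noindent\emph{Completeness.}
Suppose that the system of $y$ has an assignment $f$ of value $1$. Take the tiles with $(y_J,f(\mathbf v))\in B$, the readers with $f(v)\in B'$, and all masks, shares and checkers that cover $y$. They form a hitting set of weight at most $p+4W\rho=p+\tau$.

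\smallskip\noindent\emph{Soundness.}
Suppose that all formulas are unsatisfiable, and let $S$ have weight at most $1-\mu-\tau$. We find a set of the instance that avoids $S$. In each kind other than the tiles, $S$ has measure at most $1/W=\delta/100$. Forbid the shares and checkers in $S$.

Call $v\in V$ \emph{usable} if the sets $B'$ with $(v,B')\notin S$ have $\mu_\rho$-measure at least $\frac12$. For usable $v$, Lemma~\ref{lem:list} gives a list $\Lambda(v)\subseteq\Sigma$ of size at most $K_0$. For other $v$, put $\Lambda(v)=\emptyset$. Consider four events for a random pair $(J,\mathbf v)$.
\begin{enumerate}
\item[(i)] The sets $B$ with $(J,\mathbf v,B)\notin S$ have $\mu_p$-measure more than $\mu$.
\item[(ii)] The third property of Lemma~\ref{lem:isolate} holds for $J$.
\item[(iii)] The variables $v_1,v_2,v_3$ are usable.
\item[(iv)] For no $y\in\Y(J)$ does $A^y_{\mathbf v}$ meet $\Lambda(v_1)\times\Lambda(v_2)\times\Lambda(v_3)$.
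\end{enumerate}
Event (i) has probability at least $\tau$. Event (ii) fails with probability at most $\delta$, and (iii) fails with probability at most $6\delta/100$. For (iv), assign to each variable with a nonempty list a uniform symbol from it. Every assignment has value at most $\delta'$. So, for fixed $y$, the set $A^y_{\mathbf v}$ meets the product with probability at most $K_0^3\delta'$. Given any $J$ that satisfies (ii), event (iv) thus fails with probability at most $KK_0^3\delta'=\delta$. Since $3\delta<\tau$, some pair satisfies all four events.

By Lemma~\ref{lem:tile}, some $D$ tiles of this pair lie outside $S$ and cover all of $\Z_Q^b\times\Sigma^3$, except possibly $(\pi_1,\mathbf t^1),\dots,(\pi_L,\mathbf t^L)$. Apply Lemma~\ref{lem:isolate} to $\pi_1,\dots,\pi_L$, with every $Z_i$ equal to the set of masks outside $S$. For $i=1,2,3$, choose a reader $(v_i,B'_i)\notin S$ such that $B'_i$ contains every $t^l_i$ that is not in $\Lambda(v_i)$.

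These elements form a set of the instance. Indeed, let $\mathbf t\in A^y_{\mathbf v}$, and suppose that the first and third conditions fail. Then $(y_J,\mathbf t)=(\pi_l,\mathbf t^l)$ for some $l$, and $y\in\Y(J)$. By (iv), some $t_i$ lies outside $\Lambda(v_i)$, so the second condition holds.

\smallskip\noindent\emph{Using the protocol.}
Run the protocol with an exact oracle on the $\tau$-blow-up. If some formula is satisfiable, then with probability at least $\frac9{10}$ the output has size at most $\alpha(p+2\tau)n_0/\tau$. Otherwise, every hitting set has size at least $(1-\mu-\tau)n_0/\tau$, which is larger. So we can decide the OR of the formulas.

The objects of Lemma~\ref{lem:isolate} and the numbers of copies do not depend on the formulas. They have size $s^{\OO(1)}$ and serve as advice. The blow-up has $n\le N(s\log N)^{\OO(1)}$ elements, where the exponent does not depend on $C$. After renaming their elements, the calls take $\OO(n^c\log n)$ bits in total. Since $T\ge N^{1+(1-\gamma)a/L}$, this is $o(T)$ for large $C$. Lemma~\ref{lem:or} now gives $\collapse$.
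\end{proof}

\begin{corollary}\label{cor:near}
Let $0<\eps\le\frac1{10}$. Unless $\collapse$, every protocol for \dHS{} of volume $\OO(k^{1+\eps})$ has ratio at least $d\big(1-2\sqrt{\eps\ln(1/\eps)}\big)-9$.
\end{corollary}

\begin{proof}
Take $\sigma=\sqrt{\eps\ln(1/\eps)}$, $a=\lceil\sigma d\rceil$, $L=\lceil a/\eps\rceil-1$ and $D=d-a-8\ge(1-\sigma)d-9$. If $D\le1$, the bound is trivial. Otherwise, note that $2\eps\le\sigma<\frac12$, so $p<1$. Also $a/L>\eps$ and $\sigma(L+1)/D\ge\ln\frac1\eps$. Hence
\[
\Gamma\ge D(1-\sigma/2)(1-\eps)\ge D(1-\sigma)\ge(1-2\sigma)d-9 . \qedhere
\]
\end{proof}

Letting $\eps\to0$, we see that volume $k^{1+o(1)}$ allows no ratio below $d-9$. For $d\ge11$, this answers the third open problem of~\cite{FLLSTZ} in the negative.

\begin{corollary}\label{cor:range}
Assume that $\mathsf{coNP}\not\subseteq\mathsf{NP}/\mathrm{poly}$. Let $L\ge1$ be an integer, let $\eta\in(0,1)$, and let $1\le c<d/L-2\eta^{-2}-8$. Then every protocol of volume $\OO(k^c)$ has ratio at least $(1-\eta)(L+1)$. Consequently:
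\begin{enumerate}
\item For $1<c\le d$, the best ratio of a protocol of volume $\OO(k^c)$, pure or not, lies between $d/(2c+32)$ and $3d/c$.
\item For fixed $\alpha\ge1$, the infimum of the exponents $c\ge1$ that allow ratio $\alpha$ lies between $d/\lfloor\alpha\rfloor-\OO_\alpha(1)$ and $1+(d-1)/\lfloor\alpha\rfloor$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\sigma=1/\eta$, $D=\lceil\sigma^2(L+1)\rceil$ and $a=d-D-8$. Then $p<1$. Also $a/L\ge d/L-2\eta^{-2}-9>c-1\ge0$, so $a\ge1$. Since $e^{-\sigma}\le\eta/2$ and $\sigma(L+1)/D\le\eta$, we get
\[
\Gamma\ge(L+1)(1-\eta/2)^2\ge(1-\eta)(L+1).
\]

For the lower bound in the first item, take $\eta=\frac12$ and $L=\lceil d/(c+16)\rceil-1$; the bound is trivial if $L=0$. For the upper bound, use ratio $d$ if $c\le3$. Otherwise, use Theorem~\ref{thm:vote} with $L=\lfloor(d-1)/(c-1)\rfloor+1\le3d/c$. For the second item, take $L=\lfloor\alpha\rfloor$, choose $\eta$ with $(1-\eta)(L+1)>\alpha$, and again use Theorem~\ref{thm:vote} for the upper bound.
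\end{proof}

\subsection{The Optimal Saving for Subfamilies}

Run the protocol of Theorem~\ref{thm:main} with an exact oracle. By \eqref{eq:vote}, every instance has a subfamily $\F'$ of $\OO(\opt^{1+\eps})$ sets with
\[
\opt(\F)\le d\Big(1-\big(\tfrac12-o(1)\big)\eps\ln\tfrac1\eps\Big)\opt(\F').
\]
(For bounded $\opt$, take $\F'=\F_0$.) The next theorem shows that the constant $\frac12$ is optimal for large $d$. Its proof merges the masks into the tiles.

\begin{theorem}\label{thm:sub}
Let $d\ge6$, $0<\eps\le\frac1{10}$ and $0<\alpha<(d-5)(1-\frac12\eps\ln\frac1\eps-\eps)$. For every $C$, there are instances of \dHS{} with arbitrarily large optimum in which every subfamily of at most $C\cdot\opt^{1+\eps}$ sets has optimum less than $\opt/\alpha$.
\end{theorem}

\begin{proof}
Take $a=d-5$, $D=a+1$, $L=\lceil a/\eps\rceil-1$ and $\sigma=\eps\ln\frac1\eps$. Then $p<1$ and
\[
\Gamma\ge D(1-\sigma/2)(1-\eps^{a/D})\ge a(1-\sigma/2)(1-\eps)>\alpha ,
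\]
where the second step uses the concavity of $x\mapsto1-\eps^x$. Choose $\tau,\gamma\in(0,1)$ with $\alpha(p+3\tau)<1-\mu-2\tau$ and $(1-\gamma)a/L>\eps$. Put $\delta=\tau/2$, $W=100/\delta$, $\rho=\tau/(3W)$ and $\zeta=\tau$. Apply Lemma~\ref{lem:isolate} with $m$ large.

The shares and checkers are elements, with weight $W$ times their measure. The other elements are triples $(J,B,z)$, where $J\in[m]^b$ is uniform, $B\subseteq\Z_Q^b$ is $p$-random, and $z$ is a random mask. The weight of a triple is its probability. It covers $y$ if $y_J\in B$ or if $z$ covers $y$. The sets of the instance are all sets of at most $d$ elements that leave at most $K$ codewords uncovered. We take the $\tau$-blow-up.

\smallskip\noindent\emph{The whole family.}
Let $S$ have weight at most $1-\mu-2\tau$, and forbid its shares and checkers. Call $(J,B)$ \emph{available} if the masks $z$ with $(J,B,z)\notin S$ have measure at least $\tau$. The available pairs have measure at least $\mu+\tau$. So, for at least a $\tau$ fraction of the tuples $J$, the available sets $B$ have measure more than $\mu$. Since $\tau>\delta$, one such $J$ has the third property of Lemma~\ref{lem:isolate}.

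By Lemma~\ref{lem:tile}, there are available sets $B_0,\dots,B_a$ that miss at most $L$ patterns. Apply Lemma~\ref{lem:isolate} to these patterns with $Z_i=\{z:(J,B_i,z)\notin S\}$. We obtain at most $D+4=d$ elements outside $S$ that cover $\C\setminus\Y(J)$. So $S$ is not a hitting set, and the blow-up has $\opt\ge(1-\mu-2\tau)n_0/\tau$.

\smallskip\noindent\emph{Small subfamilies.}
For $y\in\C$, let $S_y$ consist of all copies of the elements that cover $y$. These elements have weight at most $p+\rho+2W\rho\le p+\tau$, so $|S_y|\le(p+2\tau)n_0/\tau$. Every set of the blow-up is missed by at most $K$ of the sets $S_y$. Hence, for a subfamily of $\OO(n_0^{1+\eps})$ sets, some $S_y$ misses only $\OO(n_0^{1+\eps}/|\C|)$ of its members. This is $o(n_0)$, because $n_0\le Nm^{\OO(1)}$ and $|\C|\ge N^{(1-\gamma)a/L}$. Add one element of each missed set to $S_y$. For large $m$, the result hits the subfamily and has size at most $(p+3\tau)n_0/\tau<\opt/\alpha$.
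\end{proof}

\section{Conclusion}\label{sec:conclusion}

With calls of size $\OO(k^{1+\eps})$, the best possible saving over the ratio $d$ is $d\,\eps^{\Theta(1)}$ as $\eps\to0$, up to an additive constant. With calls of size $\OO(k^c)$, the best ratio is $\Theta(d/c)$. Both statements concern pure protocols, or protocols of that total volume, and assume $\mathsf{coNP}\not\subseteq\mathsf{NP}/\mathrm{poly}$. The following questions remain.
\begin{enumerate}
\item For large $d$, can a protocol save a $\sqrt\eps$ fraction of $d$? By Theorem~\ref{thm:sub}, its analysis could not rest on the optimum of a small subfamily.
\item For fixed $d$, is there a ratio below $d$ that is attainable for every $\eps>0$?
\item What lower bounds hold for $d\le10$, and in particular for {\sc Vertex Cover}?
\item Can the protocol of Theorem~\ref{thm:main} be made deterministic?
\end{enumerate}

\end{document}
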